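\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\typ}{\mathcal{W}_{\mathrm{typ}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\law}{law}

\begin{document}

\title{Scenery Reconstruction and the Factors of the $T,T^{-1}$ System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple random walk moves on an i.i.d.\ coloring of $\Z$, and we watch it through an arbitrary stationary finite-valued observation, for example the colors without the steps. These observations generate all the factors of Kalikow's $T,T^{-1}$ system. We determine which of them are Bernoulli. The mutual information between the observations and the colors in $[-n,n]$ is either $O(\log n)$ or at least $cn$. In the first case the factor is Bernoulli, and in the second it is not even loosely Bernoulli.

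We also show that scenery reconstruction with adversarial errors has a sharp threshold $\delta_*$, which is positive exactly when the factor is not Bernoulli. If an adversary changes $\delta N$ of the first $N$ observations and $\delta<\delta_*$, we can still recover order $\sqrt N$ bits of the scenery. If $\delta>\delta_*$, the adversary can make the observations independent of the scenery.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Color the integers independently at random, and let a simple random walk move on them. An observer who sees the steps, and the colors under the walker, learns the color of every visited site. Lakrec \cite{Lak} showed that part of this knowledge survives when an adversary corrupts a small fraction of the record. This is a quantitative form of the mechanism behind Kalikow's theorem \cite{Kal} that the record is not a Bernoulli process.

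Now let the observer see less: only the colors, or any other stationary function of the walk and the scenery. When is the observed process Bernoulli? When does it allow reconstruction against an adversary, and up to what error rate? We show that an observation is not Bernoulli exactly when it allows such reconstruction, and we give a formula for the critical error rate.

\begin{defn}
Let $C$ be a finite set of colors, $|C|\ge2$, and let $\nu$ be a probability measure on $C$ with full support. Let $\omega\in\{\pm1\}^{\Z}$ be uniformly distributed, and let $\sigma\in C^{\Z}$ be independent of $\omega$ with law $\nu^{\Z}$. The walk is given by $X_0=0$ and $X_{t+1}-X_t=\omega(t)$. The \textbf{$T,T^{-1}$ system} is the measure preserving map
\[
\mathcal T(\omega,\sigma)=\bigl(\omega(\cdot+1),\,\sigma(\cdot+\omega(0))\bigr).
\]
An \textbf{observation} is a process $\xi(t)=f(\mathcal T^t(\omega,\sigma))$, $t\in\Z$, where $f$ is any measurable function with values in a finite set $A$. We write $\xi^N=(\xi(0),\dots,\xi(N-1))$.
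\end{defn}

The record of \cite{Lak} is given by $f=(\omega(0),\sigma(0))$, and the color record by $f=\sigma(0)$. Since $\mathcal T$ is ergodic and has finite entropy, every factor of $\mathcal T$ is generated by an observation, by Krieger's generator theorem.

Throughout, $d$ is the normalized Hamming distance, $H$ is Shannon entropy, $I$ is mutual information, and logarithms are natural. The restriction of $\sigma$ to $F\subset\Z$ is $\sigma_F$. An \textbf{edit} of a word is an insertion, a deletion or a substitution of one letter.

\begin{defn}\label{def:rec}
We say that $\xi$ \textbf{reconstructs against errors at rate $\delta$, with failure probability $p$}, if there are $c,K>0$ such that for all large $N$ one can attach to each word $z$ a set of sceneries $S(z)$ so that:
\begin{enumerate}
\item membership in $S(z)$ depends only on the colors in $[-K\sqrt N,K\sqrt N]$, and $\nu^{\Z}(S(z))\le e^{-c\sqrt N}$;
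\item with probability at least $1-p$, we have $\sigma\in S(z)$ for \emph{every} $z$ obtained from $\xi^N$ by at most $\delta N$ substitutions.
\end{enumerate}
If (2) holds with edits in place of substitutions, we say that $\xi$ \textbf{reconstructs against edits} at rate $\delta$.
\end{defn}

\begin{defn}
Let $\delta_N$ be the minimum of $\E\, d(\xi^N,z)$ over all random words $z\in A^N$, defined on an extension of the probability space, that are independent of $\sigma$. The \textbf{critical error rate} of $\xi$ is $\delta_*=\lim_{N\to\infty}\delta_N$.
\end{defn}

The limit exists by Corollary \ref{cor:hide}. We count a constant process as Bernoulli. Our two main results are the following.

\begin{thm}[Main Theorem]\label{thm:main}
There is an absolute constant $K_0$ such that every observation $\xi$ satisfies exactly one of the following.
\begin{enumerate}
\item[(B)] $\xi$ is Bernoulli, $\delta_*=0$, and $I(\xi;\sigma_{[-n,n]})\le K_0\log n$ for all $n\ge2$.
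\item[(R)] $\xi$ is not loosely Bernoulli, $\delta_*>0$, and $I(\xi;\sigma_{[-n,n]})\ge cn$ for some $c>0$ and all large $n$. Moreover, for every $p>0$, $\xi$ reconstructs against edits at some positive rate with failure probability $p$.
\end{enumerate}
\end{thm}

\begin{thm}[Sharp Threshold]\label{thm:sharp}
Let $\xi$ be an observation.
\begin{enumerate}
\item If $\delta<\delta_*$ and $p>0$, then $\xi$ reconstructs against errors at rate $\delta$ with failure probability $p$.
\item If $\delta>\delta_*$, there is a random sequence $z$, independent of $\sigma$, such that almost surely $d(\xi^N,z^N)\le\delta$ for all large $N$.
\end{enumerate}
\end{thm}

Here is an informal reading. The quantity $I(\xi;\sigma_{[-n,n]})$ involves the whole two-sided sequence $\xi$, so it depends only on the factor that $\xi$ generates, and it does not mention an adversary. Theorem \ref{thm:main} says that a factor is Bernoulli if and only if it reveals zero entropy per site of the scenery. So reconstruction of the scenery is the only obstruction to the Bernoulli property, and every loosely Bernoulli factor of $\mathcal T$ is Bernoulli. The criterion can be checked at one scale: if the information exceeds $K_0\log n$ for a single $n\ge2$, it grows linearly.

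Theorem \ref{thm:sharp} says that there is no intermediate range of error rates in which, say, only $N^{1/4}$ bits survive. The order $\sqrt N$ is optimal for the record and the color record, since that is the order of the number of visited sites.

The first corollary restricts the abstract systems that can be factors of $\mathcal T$.

\begin{cor}\label{cor:gap}
Let $\xi$ be a finite-valued stationary process of entropy $h$ that is isomorphic to a factor of $\mathcal T$. If $\xi$ is not Bernoulli, then $H(\xi^n)\ge nh+c\sqrt n$ for some $c>0$ and all large $n$. In particular, a $T,T^{-1}$ system whose scenery has entropy zero can be a factor of $\mathcal T$ only if it is Bernoulli.
\end{cor}

The second makes exact reconstruction theorems robust.

\begin{cor}\label{cor:exact}
Suppose that $\xi$ almost surely determines $\sigma$ up to translation and reflection. Then $\xi$ satisfies (R). If moreover $\nu$ is uniform, then for every $p>0$ there is $c>0$ such that for every $\epsilon>0$ there is $\delta>0$ with the following property for all large $N$. One can attach to each word $z$ a list of at most $e^{\epsilon\sqrt N}$ partial colorings of $\Z$, each defined on at least $c\sqrt N$ sites, so that with probability at least $1-p$, for every $z$ within $\delta N$ edits of $\xi^N$, some coloring in the list of $z$ agrees with $\sigma$.
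\end{cor}

By Matzinger's theorem \cite[Theorem 1]{Mat}, the hypothesis holds for the color record with two equally likely colors.

\subsection{Background}

Meilijson \cite{Mei} proved that $\mathcal T$ is a K-automorphism, and Kalikow \cite{Kal} proved that it is not loosely Bernoulli. Kalikow's method was extended to smooth systems by Rudolph \cite{Rud} and to planar walks by den Hollander and Steif \cite{dHS}. After work of Heicklen, Hoffman and Rudolph \cite{HHR} and of Aaronson \cite{Aar}, Austin \cite{Aus1} showed that the entropy of the scenery cannot increase under a factor map from one such system to another. The idea that this entropy is visible in the $\sqrt n$ term of the block entropy is explained in the introduction of \cite{Aus1}.

Much less is known about general factors of $\mathcal T$. Every factor of a Bernoulli shift is Bernoulli \cite{Orn}, but $\mathcal T$ has many factors of both kinds. Hoffman \cite{Hof} proved that the color record is not loosely Bernoulli, Kalikow \cite{Kal2} constructed two splitting factors with trivial intersection, and the weak Pinsker theorem \cite{Aus2} gives non-Bernoulli factors of arbitrarily small entropy. We know of no earlier criterion that applies to all factors. Theorem \ref{thm:main} contains Kalikow's theorem and, together with \cite{Mat}, Hoffman's theorem for two equally likely colors. Its other direction, from little information to the Bernoulli property, seems to have no precedent.

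Scenery reconstruction grew out of the problem of distinguishing sceneries \cite{BK}. Some sceneries cannot be reconstructed \cite{Lin}, but almost every i.i.d.\ one can \cite{Mat}, also in the presence of rare random errors \cite{MR}. Adversarial errors were first treated explicitly in \cite{Lak}. The theorem there recovers $N^\theta$ colors, for any $\theta<\frac12$, from the record with the steps, after $\delta N$ substitutions with $\delta$ very small. That paper proposes removing the steps from the record, and leaves deletions aside. Corollary \ref{cor:exact} treats both and reaches $\theta=\frac12$. Theorem \ref{thm:sharp} finds the largest error rate at which anything can be recovered.

We treat only simple random walk on $\Z$. We do not compute $\delta_*$ for the record, and we do not describe the non-Bernoulli factors up to isomorphism.

\subsection{Overview of the Proof}

The main work is part (1) of Theorem \ref{thm:sharp}. Cut the record into blocks of a fixed length $n$. The proof has two halves.
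\begin{enumerate}
\item \emph{Many bits in one block give order $\sqrt N$ bits in the record.} As in \cite{Kal,Lak}, we decode with tests, which place blocks of the corrupted record in disjoint windows of the scenery. Those papers use thin Cantor-like families of blocks. We instead partition \emph{all} the blocks into $O(\sqrt N)$ tests, at a description cost per block that does not depend on $n$. If the corrupted blocks carry, on average, more information than this cost, then one of the tests wins. This is done in Sections \ref{sec:walks} and \ref{sec:tests}.
\item \emph{A bounded number of bits does not help the adversary.} In Section \ref{sec:bounded} we show that an adversary who may leak $R$ bits about the scenery in a long block needs almost as many errors as one who leaks nothing. We first add noise to the scenery, which moves the leak from the corrupted record to the walk. We then confine the leak to finitely many macroscopic features of the walk. Finally we remove it, by concentration in the scenery and convexity in the law of those features.
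\end{enumerate}
Below $\delta_*$, the second half forces more information per block than the first half needs. Section \ref{sec:hide} connects $\delta_*$ with Ornstein theory, and Section \ref{sec:proofs} assembles the proofs.

Several tools are borrowed. Matching over dyadic intervals is in the spirit of \cite{AKT}, the scoring of tests is the method of types \cite{CK}, and the use of transportation inequalities in Ornstein theory goes back to Marton and Shields \cite{MS}.

\section{The Critical Error Rate}\label{sec:hide}

For laws $P,Q$ on $A^n$, let $\bar d(P,Q)$ be the minimum of $\E\,d(x,y)$ over couplings of $P$ and $Q$. It is a metric, convex in each argument, and bounded by the total variation distance. Let $Q^n_\sigma$ be the conditional law of $\xi^n$ given $\sigma$. Conditioning on $\sigma$ gives
\begin{equation}\label{eq:delta}
\delta_n=\min_P\ \E\,\bar d(Q^n_\sigma,P).
\end{equation}
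All powers of $\mathcal T$ are ergodic, by \cite{Mei}.

\begin{defn}
The function $f$ is \textbf{local of radius $r$} if it depends only on $\omega(-r),\dots,\omega(r-1)$ and $\sigma_{[-r,r]}$. For such $f$, a nearest neighbor path $\gamma=(\gamma_0,\dots,\gamma_n)$ and a scenery $s$, define $\Phi(\gamma,s)\in A^n$ as follows. For $r\le t<n-r$, entry $t$ is the value of $f$ on the steps of $\gamma$ around time $t$ and the colors of $s$ around $\gamma_t$. The other entries are a fixed letter.
\end{defn}

For local $f$, the words $\xi^n$ and $\Phi((X_0,\dots,X_n),\sigma)$ differ in at most $2r$ entries. Every $f$ agrees with a local function outside a set of arbitrarily small probability.

\begin{lem}\label{lem:concat}
Let $f'$ be local of radius $r$ with $\Pr(f\ne f')\le\epsilon$, and let $P$ be a law on $A^n$. There is a sequence $z$, independent of $\sigma$ and made of independent blocks with law $P$, such that almost surely
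\[
\limsup_{N\to\infty}d(\xi^N,z^N)\le\E\,\bar d(Q^n_\sigma,P)+2\epsilon+4r/n.
\]
\end{lem}

\begin{proof}
Define $\Phi$ using $f'$. Let $Q'_s$ be the law of $\Phi((X_0,\dots,X_n),s)$, and put $v(s)=\bar d(Q'_s,P)$. Then $\E v(\sigma)\le\E\,\bar d(Q^n_\sigma,P)+\epsilon+2r/n$.

Let $x_i=\Phi((X_{in},\dots,X_{in+n}),\sigma)$ and $\sigma^i=\sigma(X_{in}+\cdot)$. Let $\mathcal F_i$ be generated by $\sigma$, by $X_0,\dots,X_{in}$, and by the blocks $z_0,\dots,z_{i-1}$ already chosen. Given $\mathcal F_i$, the word $x_i$ has law $Q'_{\sigma^i}$. Draw $z_i$ from $x_i$ by an optimal coupling of this law with $P$, using fresh randomness. Given $\mathcal F_i$, the block $z_i$ has law $P$. So the blocks are independent of each other and of $\sigma$.

The conditional mean of $d(x_i,z_i)$ is $v(\sigma^i)$. By the strong law for bounded martingale differences and the ergodic theorem for $\mathcal T^n$, the averages of $d(x_i,z_i)$ converge to $\E v(\sigma)$. Finally, the concatenation of the $x_i$ differs from $\xi$ on a set of upper density at most $\epsilon+2r/n$.
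\end{proof}

We use Shields' theorem on almost block independence \cite{Sh1}, \cite[Section IV.1]{Sh2}. It states that an ergodic finite-valued process $\xi$ is Bernoulli if for every $\epsilon>0$ and all large $n$ it can be coupled with a concatenation $z$ of independent copies of $\xi^n$ so that $\limsup_N\E\,d(\xi^N,z^N)\le\epsilon$.

\begin{cor}\label{cor:hide}
The limit $\delta_*$ exists, and part (2) of Theorem \ref{thm:sharp} holds. If $\delta_*=0$ then $\xi$ is Bernoulli.
\end{cor}

\begin{proof}
Take $P$ optimal in \eqref{eq:delta}. Lemma \ref{lem:concat} and Fatou's lemma give $\limsup_N\delta_N\le\delta_n+2\epsilon+4r/n$. Taking the lower limit in $n$, and then $\epsilon\to0$, shows that $\delta_*$ exists. Taking $\epsilon$ small and then $n$ large proves Theorem \ref{thm:sharp}(2).

By convexity $\bar d(\law(\xi^n),P)\le\delta_n$, so $\E\,\bar d(Q^n_\sigma,\law(\xi^n))\le2\delta_n$. If $\delta_*=0$, Lemma \ref{lem:concat} applied to $\law(\xi^n)$ verifies Shields' condition.
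\end{proof}

It is clear from the definition that the critical rates of $f$ and $f'$ differ by at most $\Pr(f\neq f')$.

For words of length $n$, let $\bar f(x,y)$ be $1$ minus $1/n$ times the length of a longest common subsequence. It extends to laws by couplings. One can pass from $x$ to $y$ by at most $2n\bar f(x,y)$ edits. The process $\xi$ is \textbf{loosely Bernoulli} \cite{Fel,ORW} if for every $\epsilon>0$ there is $n$ such that for all $t\ge0$
\begin{equation}\label{eq:LB}
\E\,\bar f\Bigl(\law\bigl(\xi^n\mid\xi(-t),\dots,\xi(-1)\bigr),\ \law(\xi^n)\Bigr)\le\epsilon .
\end{equation}
This property is an isomorphism invariant, and Bernoulli processes have it.

\begin{lem}\label{lem:LB}
A loosely Bernoulli observation does not reconstruct against edits at any positive rate with failure probability $\frac12$.
\end{lem}

\begin{proof}
First, $I(\xi^N;\sigma)=o(N)$. Indeed, if $\xi'$ is given by a local $f'$ of radius $r$, then
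\[
I(\xi^N;\sigma)\le H(\xi^N\mid\xi'^N)+H(\xi'^N\mid\omega)\le N H(f\mid f')+O(\sqrt N+r)\log|C|,
\]
and $H(f\mid f')$ can be made arbitrarily small.

Suppose that $\xi$ reconstructs at rate $\delta>0$. Take $n$ as in \eqref{eq:LB} with $\epsilon=\delta/12$, and cut $\xi^N$, where $N=Mn$, into blocks $x_0,\dots,x_{M-1}$. Let $\mu_i$ be the law of $x_i$ given $\sigma$ and the earlier blocks, and let $\mu_i'$ be its law given only the earlier blocks. By the chain rule, $\sum_i\E D(\mu_i\|\mu'_i)=I(\xi^N;\sigma)=o(M)$, where $D$ is relative entropy. By Pinsker's inequality and \eqref{eq:LB}, the average over $i$ of $\E\bar f(\mu_i,\law(\xi^n))$ is at most $\epsilon+o(1)$.

Draw $z_i$ from $x_i$ by an optimal coupling of $\mu_i$ with $\law(\xi^n)$. As in Lemma \ref{lem:concat}, the word $z=z_0\cdots z_{M-1}$ is independent of $\sigma$. For large $M$ it is obtained from $\xi^N$ by at most $3\epsilon N$ edits in expectation, hence by at most $\delta N$ edits with probability at least $\frac34$. So $\Pr(\sigma\in S(z))\ge\frac14$. But independence gives $\Pr(\sigma\in S(z))\le e^{-c\sqrt N}$, a contradiction.
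\end{proof}

\section{Construction of the Set \texorpdfstring{$\typ$}{W typ}}\label{sec:walks}

In this section and the next we fix $p\in(0,1)$ and positive even integers $m,n,w$ with $\lambda:=n/m^2\ge1$. Time is cut into $M=\lfloor N/n\rfloor$ blocks of length $n$, and space into cells of length $m$. Constants implied by $O(\cdot)$ in these two sections are absolute.

\begin{defn}
The \textbf{cell} of an index $i\in\{0,\dots,M-1\}$ is $Y_i=\lfloor X_{in}/m\rfloor$. For an interval $J$ of indices, let $\ell_J(a)=|\{i\in J:Y_i=a\}|$ and
\[
U(J)=\sum_{a\in\Z}|\ell_J(a+w)-\ell_J(a)|.
\]
Let $j_*=\lceil\log_2M\rceil$. For $0\le j\le j_*$, the \textbf{intervals of level $j$} are the nonempty sets $[k2^j,(k+1)2^j)\cap\{0,\dots,M-1\}$, $k\in\Z$. Let $U_j$ be the sum of $U(J)$ over these intervals.
\end{defn}

\begin{lem}\label{lem:rough}
$\E\,U(J)=O(w\lambda^{1/4}|J|^{3/4})$.
\end{lem}

\begin{proof}
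Let $p_t(x)=\Pr(X_t=x)=\frac1{2\pi}\int_{-\pi}^\pi\cos^t\theta\,e^{ix\theta}d\theta$. For even $h$ we have $4\sin^2(h\theta/2)\le h^2\sin^2\theta$, and therefore
\begin{equation}\label{eq:second}
|2p_t(x)-p_t(x+h)-p_t(x-h)|\le\frac{h^2}{2\pi}\int_{-\pi}^{\pi}|\cos\theta|^t\sin^2\theta\,d\theta=O(h^2t^{-3/2}).
\end{equation}
Now
\[
\sum_a\bigl(\ell_J(a+w)-\ell_J(a)\bigr)^2=\sum_{i,i'\in J}\bigl(2\cdot1_{Y_{i'}=Y_i}-1_{Y_{i'}=Y_i+w}-1_{Y_{i'}=Y_i-w}\bigr).
\]
For $i<i'$, condition on $X_{in}$ and sum \eqref{eq:second}, with $h=wm$ and $t=(i'-i)n$, over the $m$ sites of the cell $Y_i$. Since $n\ge m^2$, the term $(i,i')$ has expectation $O(w^2(i'-i)^{-3/2})$. So the sum of squares has expectation $O(w^2|J|)$.

The number of $a$ with $\ell_J(a+w)\ne\ell_J(a)$ is at most twice the number of cells visited during $J$, whose expectation is $O(\sqrt{\lambda|J|})$. The Cauchy--Schwarz inequality finishes the proof.
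\end{proof}

\begin{defn}
Given $K$ and $\Gamma$, the set $\typ$ of \textbf{typical walks} consists of those $\omega$ for which:
\begin{enumerate}
\item $|X_t|\le\frac12K\sqrt N$ for $0\le t\le N$;
\item no site is visited more than $K\sqrt N$ times during $[0,N]$;
\item $U_j\le\Gamma M2^{-j/8}$ for $0\le j\le j_*$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:typ}
There are $K\ge1$, depending only on $p$, and $2\le\Gamma=O(w\lambda/p)$, such that $\Pr(\typ)\ge1-p$ for all large $N$.
\end{prop}

\begin{proof}
The maximal displacement and the maximal local time, divided by $\sqrt N$, are tight (see \cite[Chapter 9]{Rev} for the latter). So (1) and (2) hold with probability at least $1-p/2$ for a suitable $K$. There are at most $3M2^{-j}$ intervals of level $j$, so Lemma \ref{lem:rough} gives $\E U_j=O(w\lambda M2^{-j/4})$. Hence $\E\sum_j2^{j/8}U_j=O(w\lambda M)$, and Markov's inequality gives (3) with probability at least $1-p/2$.
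\end{proof}

We use these values of $K$ and $\Gamma$ from now on.

\section{The Set of Tests}\label{sec:tests}

\subsection{Definition of the Tests}

Let $W=[-wm/2,wm/2)\cap\Z$. For a scenery $s$ and $a\in\Z$, let $s[a]=s(ma+\cdot)|_W\in C^W$. We call $ma+W$ the \textbf{window} of the cell $a$. Cells at distance at least $w$ have disjoint windows. Fix an integer $B\ge1$.

\begin{defn}
A \textbf{test} is a nonempty sequence $\tau=((a_1,k_1),\dots,(a_l,k_l))$ of pairs of integers such that $a_j\ge a_{j-1}+w$ for $j\ge2$, each $k_j$ is in $[0,BM]$, and all the windows $ma_j+W$ lie in $[-K\sqrt N,K\sqrt N]$. We write $|\tau|=l$. With $\varphi(x)=2\log(3+|x|)$ and $a_0=k_0=0$, its \textbf{cost} is
\[
\cost(\tau)=\sum_{j=1}^l\bigl(\varphi(a_j-a_{j-1}-w)+\varphi(k_j-k_{j-1})\bigr).
\]
\end{defn}

The entry $(a,k)$ is a guess that position $k$ of the corrupted record was produced in the cell $a$. Since $\sum_{x\in\Z}e^{-\varphi(x)}<2^{-1/2}$, we have
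\begin{equation}\label{eq:kraft}
\sum_\tau e^{-\cost(\tau)}\le\sum_{l\ge1}2^{-l}=1.
\end{equation}

\subsection{Partitioning the Blocks into Tests}

\begin{lem}\label{lem:partition}
There is an absolute constant $K_1$ such that, with
\begin{equation}\label{eq:price}
R_0=K_1\log(w\lambda B/p),
\end{equation}
the following holds for all large $N$. If $\omega\in\typ$ and $0\le k_0\le\dots\le k_{M-1}\le BM$ are integers, then the $M$ pairs $(Y_i,k_i)$, counted with multiplicity, can be partitioned into at most $Kmw\sqrt N$ tests of total cost at most $(R_0-1)M$.
\end{lem}

\begin{proof}
\emph{Matching.} For each $a$ we match indices in the cell $a$ with indices in the cell $a+w$. If $i'$ in the cell $a$ is matched with $i$ in the cell $a+w$, we call $i'$ the predecessor of $i$. The matchings for different $a$ are built separately, level by level. At level $j=1,\dots,j_*$, in each interval $J$ of level $j$, we match indices of $J$ that are still unused in this matching, until one of the two cells has none left in $J$.

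After level $j$, exactly $(\ell_J(a+w)-\ell_J(a))^+$ indices of $J$ in the cell $a+w$ have no predecessor. So the number $v_j$ of indices without a predecessor after level $j$ satisfies
\begin{equation}\label{eq:vj}
v_j\le\min(M,U_j)\le M\min(1,\Gamma2^{-j/8}),\qquad0\le j\le j_*.
\end{equation}

\emph{The tests.} Each cell contains at most $L=\lfloor Km\sqrt N\rfloor$ indices. Fix a residue class of cells modulo $w$. Go through its cells in increasing order, and give each index a number in $\{1,\dots,L\}$. An index with a predecessor gets the number of its predecessor. The remaining indices of the cell get distinct numbers not yet used in that cell. Then indices in the same cell have different numbers. So the pairs $(Y_i,k_i)$ with a given residue and a given number, ordered by cell, form a test. This gives at most $wL$ tests. If an index has a predecessor, then the predecessor is the preceding entry of its test.

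\emph{The cost.} By \eqref{eq:vj}, at most $\Gamma M^{7/8}$ indices have no predecessor. Each contributes $O(\log N)$ when $N$ is large, so together they contribute at most $M$.

An index $i$ whose predecessor $i'$ was assigned at level $j$ contributes $\varphi(0)+\varphi(k_i-k_{i'})$. From $\log y\le\log y_0+y/y_0$ with $y_0=4^jB$ we get
\begin{equation}\label{eq:log}
\log(3+|k_i-k_{i'}|)\le j\log4+\log B+3+\frac{|k_i-k_{i'}|}{4^jB}.
\end{equation}
An interval of level $j$ contains at most $2^j$ such pairs. Since $k_i$ is monotone, its oscillations on the intervals of level $j$ sum to at most $BM$. So the last term of \eqref{eq:log} sums to at most $2^{-j}M$ over the pairs of level $j$, and to at most $M$ over all pairs. The sum of the levels of all pairs is at most $\sum_jv_j$, which is $O(M\log\Gamma)$ by \eqref{eq:vj}. The total cost is therefore $O(M\log(\Gamma B))$. As $\Gamma=O(w\lambda/p)$ and $w\ge2$, the lemma follows.
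\end{proof}

Note that $R_0$ depends on $m$ and $n$ only through $\lambda$.

\subsection{Existence of a Winning Test}

Let $\mathcal U$ be a fixed finite set. The decoder will turn the corrupted record into a sequence $u=(u_k)_{0\le k\le BM}$ of elements of $\mathcal U$. For a law $\pi$ on $C^W\times\mathcal U$, put
\[
g_\pi(x,y)=\log\frac{\pi(x\mid y)}{\nu^W(x)},\qquad\mathcal I(\pi)=\sum_{x,y}\pi(x,y)\,g_\pi(x,y),
\]
where $g_\pi(x,y)=-\infty$ if $\pi(x,y)=0$, and such pairs are omitted from the sum. The function $\mathcal I$ is continuous. It equals the mutual information when the first marginal of $\pi$ is $\nu^W$.

We call $\pi$ a \textbf{type} if its weights are multiples of $1/M$. The number of types is bounded by a polynomial in $M$. The \textbf{score} of a scenery $s$ in the test $\tau$ is
\[
\score_{\pi,u}(\tau,s)=\sum_{j=1}^{|\tau|}g_\pi(s[a_j],u_{k_j}).
\]
The windows of a test are disjoint, so
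\begin{equation}\label{eq:mart}
\int\exp\score_{\pi,u}(\tau,s)\,d\nu^{\Z}(s)\le1.
\end{equation}

\begin{prop}\label{prop:decode}
There is $c>0$ such that for all large $N$ one can attach to each $u$ a set $S(u)$, satisfying (1) of Definition \ref{def:rec}, with the following property. Suppose that $\omega\in\typ$, and that for some $0\le k_0\le\dots\le k_{M-1}\le BM$ the empirical law $\pi$ of the pairs $(\sigma[Y_i],u_{k_i})$ satisfies $\mathcal I(\pi)\ge R_0$. Then $\sigma\in S(u)$.
\end{prop}

\begin{proof}
Let $c=1/(4Kmwn)$. Let $S(u)$ be the set of all $s$ such that
\[
\score_{\pi,u}(\tau,s)-\cost(\tau)\ge2c\sqrt N
\]
for some type $\pi$ and some test $\tau$. By \eqref{eq:mart}, Markov's inequality and \eqref{eq:kraft}, the measure of $S(u)$ is at most $e^{-2c\sqrt N}$ times the number of types. This is at most $e^{-c\sqrt N}$ for large $N$.

Under the hypothesis, take the partition of Lemma \ref{lem:partition}. With $\pi$ the empirical law, the scores of $\sigma$ in its tests sum to $M\mathcal I(\pi)\ge R_0M$, and the costs sum to at most $(R_0-1)M$. So in one of the tests the score exceeds the cost by at least $M/(Kmw\sqrt N)\ge2c\sqrt N$.
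\end{proof}

\subsection{Reconstruction against Edits}

In this subsection $m=2$, $n=4$ and $B=12$. Then $\lambda=1$, $W=[-w,w)\cap\Z$, and $\sigma[Y_i]$ is the scenery seen in $X_{4i}+W$.

\begin{lem}\label{lem:edits}
Suppose that $I(\xi;\sigma_W)>R$. There are $\delta>0$, a finite set $\mathcal U$ and a rule $z\mapsto u$ such that the following holds with probability tending to $1$. For every $z$ within $\delta N$ edits of $\xi^N$ there are $0\le k_0\le\dots\le k_{M-1}\le BM$ for which the empirical law $\pi$ of $(\sigma[Y_i],u_{k_i})$ satisfies $\mathcal I(\pi)>R$.
\end{lem}

\begin{proof}
By martingale convergence there is $L$ such that the law $\pi_0$ of $(\sigma_W,\xi_{[-L,L]})$ satisfies $\mathcal I(\pi_0)>R$. Let $u_k=z_{[k-L,k+L]}$, where $z$ is padded with a fixed letter. By the ergodic theorem for $\mathcal T^4$, the empirical law of $(\sigma[Y_i],\xi_{[4i-L,4i+L]})$ converges to $\pi_0$.

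Fix $\delta<1$ and a sequence of at most $\delta N$ edits leading to $z$. Let $k_i$ be the position in $z$ of the last letter among $\xi(0),\dots,\xi(4i)$ that was neither deleted nor substituted, or $0$ if there is none. The $k_i$ are nondecreasing and at most $2N\le BM$. We have $u_{k_i}=\xi_{[4i-L,4i+L]}$ for all but $(2L+2)(\delta N+2)$ indices $i$. So if $\delta$ is small and $N$ is large, $\pi$ is close enough to $\pi_0$ that $\mathcal I(\pi)>R$.
\end{proof}

\begin{cor}\label{cor:edits}
If $I(\xi;\sigma_{[-l,l]})>K_1\log(24(l+2)/p)$ for some $l\ge1$, then $\xi$ reconstructs against edits at some positive rate with failure probability $p$.
\end{cor}

\begin{proof}
Let $w$ be the even number in $\{l+1,l+2\}$, and use Sections \ref{sec:walks} and \ref{sec:tests} with $p/2$ in place of $p$. Then $R_0=K_1\log(24w/p)<I(\xi;\sigma_W)$. Combine Lemma \ref{lem:edits} with Propositions \ref{prop:typ} and \ref{prop:decode}.
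\end{proof}

\section{Adversaries that Leak Bounded Information}\label{sec:bounded}

In this section $f$ is local of radius $r$. Our goal is the following.

\begin{prop}\label{prop:bounded}
Let $R<\infty$ and $\epsilon>0$. For all large $n$ the following holds. Let $\gamma$ be a simple random walk of $n$ steps from $0$, independent of $\sigma$, and let $z\in A^n$ be a random word, with any dependence on $(\gamma,\sigma)$, such that $I(\sigma;z)\le R$. Then
\[
\E\,d(\Phi(\gamma,\sigma),z)\ge\delta_*-\epsilon.
\]
\end{prop}

\subsection{Moving the Leak to the Walk}

\begin{lem}\label{lem:noise}
For $0<\eta<\frac12$ there is $L=L(\eta,\nu)$ with the following property. Let $\gamma,\sigma,z$ be as in Proposition \ref{prop:bounded}, and let $F\subset\Z$ be finite. On an extension of the probability space there is a scenery $\sigma'$ with law $\nu^{\Z}$ such that:
\begin{enumerate}
\item $\sigma'$ is independent of $z$;
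\item $I(\gamma;\sigma')\le LR$;
\item $\sigma'=\sigma$ on $F\setminus(F_1\cup F_2)$, where $F_1$ is independent of $\gamma$ and contains each site with probability $\eta$, and $\E|F_2|\le LR$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside $F$, let $\sigma'$ be a fresh i.i.d.\ scenery. For $a\in F$, let $\mu_a$ be the conditional law of $\sigma(a)$ given $z$ and the colors at the sites of $F$ to the left of $a$. By the chain rule,
\begin{equation}\label{eq:chain}
\sum_{a\in F}\E D(\mu_a\|\nu)=I(\sigma_F;z)\le R.
\end{equation}
Let $\nu_0=\min_x\nu(x)$, and let $F_2$ be the set of $a$ with $\|\mu_a-\nu\|_\infty>\eta\nu_0$. By Pinsker's inequality, $D(\mu_a\|\nu)\ge2\eta^2\nu_0^2$ on $F_2$. Hence $\E|F_2|\le R/(2\eta^2\nu_0^2)$. For $a\notin F_2$, the vector
\[
q_a=\nu+\frac{1-\eta}{\eta}(\nu-\mu_a)
\]
is a probability measure, and $(1-\eta)\mu_a+\eta q_a=\nu$.

Choose $F_1$ by fresh independent coins. With fresh randomness at each site, draw $\sigma'(a)$ from $\nu$ if $a\in F_2$, draw it from $q_a$ if $a\in F_1\setminus F_2$, and put $\sigma'(a)=\sigma(a)$ otherwise. Given $z$ and both sceneries at the sites of $F$ to the left of $a$, the color $\sigma(a)$ has law $\mu_a$, and so $\sigma'(a)$ has law $\nu$. This proves that $\sigma'$ has law $\nu^\Z$, as well as (1) and (3).

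Given $(\gamma,\sigma_F,z)$, the colors $\sigma'(a)$, $a\in F$, are independent, with laws $\kappa_a$ that depend only on $(\sigma_F,z)$. Let $\kappa_a^0=(1-\eta)1_{\sigma(a)}+\eta\nu$, where $1_x$ is the point mass at $x$. This law depends only on $\sigma_F$. If $a\notin F_2$, then convexity, the bound of relative entropy by $\chi^2$, and Pinsker's inequality give
\[
D(\kappa_a\|\kappa^0_a)\le\eta D(q_a\|\nu)\le\frac{\|\mu_a-\nu\|_2^2}{\eta\nu_0}\le\frac{2D(\mu_a\|\nu)}{\eta\nu_0}.
\]
If $a\in F_2$, then $D(\kappa_a\|\kappa_a^0)\le\log(1/\eta)\le\log(1/\eta)D(\mu_a\|\nu)/(2\eta^2\nu_0^2)$. So for a suitable $L$ we always have $D(\kappa_a\|\kappa^0_a)\le L\,D(\mu_a\|\nu)$. Since $\gamma$ is independent of $\sigma$,
\[
I(\gamma;\sigma')\le I(\gamma;\sigma'_F\mid\sigma_F)\le I(\gamma,z;\sigma'_F\mid\sigma_F)\le\sum_{a\in F}\E D(\kappa_a\|\kappa_a^0)\le LR,
\]
by \eqref{eq:chain}.
\end{proof}

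\subsection{Cutting the Walk into Independent Pieces}

Fix an integer $k\ge1$ and $0<\eta<\frac14$. Let
\[
n_1=2\lceil\eta n/(2k)\rceil,\qquad n_2=2\lfloor(n/k-n_1)/2\rfloor.
\]
Starting from time $0$, alternate $k$ times between a \emph{gap} of $n_1$ steps and a \emph{piece} of $n_2$ steps. Let $\beta=(\beta_1,\dots,\beta_k)$ be the restrictions of $\gamma$ to the pieces, with their actual positions in $\Z$.

For any $k$-tuple $\beta$ of paths of length $n_2$, let $\Psi(\beta,s)\in A^n$ be the word that has $\Phi(\beta_i,s)$ in the place of the $i$-th piece, and a fixed letter elsewhere. If $\beta$ comes from $\gamma$, then as $n\to\infty$, uniformly in $\gamma$ and $s$,
\begin{equation}\label{eq:psi}
d(\Psi(\beta,s),\Phi(\gamma,s))\le\eta+o(1).
\end{equation}

\begin{lem}\label{lem:pieces}
There is $p_0=p_0(k,\eta)>0$ such that for all large $n$ there are a finite set $\mathcal J$, a probability vector $\bar q$ on $\mathcal J$ with all entries at least $p_0$, and laws $P_j$, $j\in\mathcal J$, on $k$-tuples of paths, such that:
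\begin{enumerate}
\item the $P_j$ have disjoint finite supports, and under each of them the $k$ paths are independent;
\item the law of $\beta$ is within $4\eta$ of $\sum_j\bar q(j)P_j$ in total variation;
\item under each $P_j$, the expected number of visits to any site is $O(k\sqrt n/p_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
All gaps and pieces start and end at even sites. Let $b=2\lfloor\eta\sqrt{n_1}/(2k)\rfloor$ and $[x]=b\lfloor x/b\rfloor$. Define a modified law $P^\circ$ of $\beta$ by changing what happens in each gap. From the position $x$, the walker jumps to $[x]$, makes $n_1$ random steps, and then moves to a uniformly chosen even site that has the same value of $[\,\cdot\,]$ as the site it reached. The probability of crossing a gap from $x$ to an even site $y$ now depends only on $[x]$ and $[y]$.

By unimodality, $\sum_y|p_{n_1}(y+2)-p_{n_1}(y)|=2p_{n_1}(0)\le2/\sqrt{n_1}$. Each of the two changes in a gap therefore alters its transition law by at most $b/(2\sqrt{n_1})$ in total variation. So $P^\circ$ is within $kb/\sqrt{n_1}\le\eta$ of the law of $\beta$.

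The \emph{label} of $\beta$ is the list of the values of $[\,\cdot\,]$ at the $2k$ endpoints of its pieces. Among tuples with even starting points, the probability $P^\circ(\beta)$ depends only on the label. So $P^\circ$ conditioned on a label $j$ is the uniform measure $P_j$ on a finite product set. This gives (1).

By Kolmogorov's inequality, $\max_t|\gamma_t|\le\sqrt{n/\eta}$ with probability at least $1-\eta$. Since $b$ is of order $\sqrt n$, there is $N_1=N_1(k,\eta)$ such that some set of at most $N_1$ labels has $P^\circ$-probability at least $1-2\eta$. Let $p_0=\eta/N_1$, and let $\mathcal J$ be the set of labels of probability at least $p_0$. Then $P^\circ(\mathcal J)\ge1-3\eta$. Taking $\bar q(j)=P^\circ(j)/P^\circ(\mathcal J)$ gives (2). Under $P^\circ$ each piece is a simple random walk given its starting point, and $P_j\le P^\circ/p_0$. This gives (3).
\end{proof}

\subsection{Removing the Leak}

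We use two standard inequalities. Marton's inequality \cite{Mar} states that if $P$ is a product measure on a product of $k$ finite sets, then any $Q$ can be coupled with $P$ so that the expected fraction of differing coordinates is at most $\sqrt{D(Q\|P)/(2k)}$. The Efron--Stein inequality \cite[Chapter 3]{BLM} implies that a function of independent variables which changes by at most $c_a$ when the $a$-th variable is changed has variance at most $\sum_ac_a^2$.

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Let $\Delta=\E\,d(\Phi(\gamma,\sigma),z)$ and let $P$ be the law of $z$. Fix $0<\eta<\frac14$. Terms $o(1)$ tend to $0$ as $n\to\infty$ with $f,R,\eta$ fixed, uniformly in $z$.

\emph{Step 1.} Apply Lemma \ref{lem:noise} with $F=[-n-r,n+r]$. Entry $t$ of $\Phi(\gamma,\sigma')$ can differ from that of $\Phi(\gamma,\sigma)$ only if $\gamma_t$ is within distance $r$ of $F_1\cup F_2$. The set $F_1$ accounts for at most $(2r+1)\eta n$ such times in expectation. If $\ell$ is the local time of $\gamma$, then $F_2$ accounts for at most $(2r+1)|F_2|^{1/2}\|\ell\|_2$ times. Since $\E\|\ell\|_2^2=O(n^{3/2})$ and $\E|F_2|\le LR$, this has expectation $o(n)$. Hence
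\[
\E\,d(\Phi(\gamma,\sigma'),z)\le\Delta+(2r+1)\eta+o(1).
\]

\emph{Step 2.} Fix an integer $k\ge\max(1,LR/\eta^2)$ and apply Lemma \ref{lem:pieces}. For a probability vector $q$ on $\mathcal J$, write $P_q=\sum_jq(j)P_j$. Using $\gamma$ and fresh randomness, draw $\tilde\beta$ with law $P_{\bar q}$ such that $\Pr(\tilde\beta\ne\beta)\le4\eta$. Let $j$ be the label of $\tilde\beta$. By data processing and the chain rule,
\[
\E D\bigl(\law(\tilde\beta\mid\sigma',j)\,\big\|\,P_j\bigr)=I(\tilde\beta;\sigma'\mid j)\le I(\gamma;\sigma')\le LR.
\]
By Marton's inequality, applied given $(\sigma',j)$, and Jensen's inequality, there is $\hat\beta$ with $\law(\hat\beta\mid\sigma',j)=P_j$ that differs from $\tilde\beta$ in at most $\eta k$ pieces in expectation. With \eqref{eq:psi} and Step 1, this gives
\[
\E\,d(\Psi(\hat\beta,\sigma'),z)\le\Delta+(2r+7)\eta+o(1).
\]
Let $q_s$ be the conditional law of $j$ given $\sigma'=s$, and define
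\[
V(s,q)=\bar d\bigl(\Psi(\cdot,s)_*P_q,\ P\bigr).
\]
Given $\sigma'=s$, the tuple $\hat\beta$ has law $P_{q_s}$, and $z$ has law $P$. Therefore
\begin{equation}\label{eq:V}
\E\,V(\sigma',q_{\sigma'})\le\Delta+(2r+7)\eta+o(1).
\end{equation}

\emph{Step 3.} Fix $q$. Changing $s(a)$ changes $V(s,q)$ by at most $c_a$, the expected fraction of the $n$ times at which a tuple with law $P_q$ is within distance $r$ of $a$. We have $\sum_ac_a\le2r+1$, and $\max_ac_a=o(1)$ uniformly in $q$, by Lemma \ref{lem:pieces}(3). By the Efron--Stein inequality, the variance of $V(\sigma',q)$ is $o(1)$, uniformly in $q$.

Let $\bar V(q)=\E V(\sigma',q)$. Both $V(s,\cdot)$ and $\bar V$ are $1$-Lipschitz for the total variation distance. Since $|\mathcal J|\le1/p_0$, the simplex of vectors $q$ has an $\eta$-net of size bounded independently of $n$. Hence
\[
\E\sup_q|V(\sigma',q)-\bar V(q)|\le2\eta+o(1).
\]
The function $\bar V$ is convex, and $\E q_{\sigma'}=\bar q$. So Jensen's inequality and \eqref{eq:V} give
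\[
\bar V(\bar q)\le\E\,\bar V(q_{\sigma'})\le\Delta+(2r+9)\eta+o(1).
\]

Finally, by Lemma \ref{lem:pieces}(2) and \eqref{eq:psi}, the law $\Psi(\cdot,s)_*P_{\bar q}$ is within $5\eta+o(1)$ of $Q^n_s$ in $\bar d$, uniformly in $s$. By \eqref{eq:delta},
\[
\delta_n\le\bar V(\bar q)+5\eta+o(1)\le\Delta+(2r+14)\eta+o(1).
\]
Since $\delta_n\to\delta_*$ and $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{A Version for Empirical Laws}

Let $\lambda\ge4$ be an integer and $m$ even, and put $n=\lambda m^2$ and $w=2\lambda$, so that $W=[-\lambda m,\lambda m)\cap\Z$. Let $\mathcal P$ be the set of paths of $n$ steps that start at an even site in $[0,m)$. Let $\theta_0$ be the product of the uniform measure on $\mathcal P$ with $\nu^W$. For $(\gamma,x,y)\in\mathcal P\times C^W\times A^n$, define
\[
\rho(\gamma,x,y)=
\begin{cases}
d(\Phi(\gamma,x),y)&\text{if every site within distance $r$ of $\gamma$ is in $W$,}\\
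0&\text{otherwise.}
\end{cases}
\]

\begin{cor}\label{cor:emp}
For every $\eta>0$ there is $\lambda$ such that for every $R$ and all large even $m$ the following holds for some $\epsilon_1>0$. Let $\theta$ be a law on $\mathcal P\times C^W\times A^n$ whose $(\gamma,x)$-marginal is within $\epsilon_1$ of $\theta_0$ in total variation, and suppose that $\int\rho\,d\theta\le\delta_*-\eta$. Then the $(x,y)$-marginal $\pi$ of $\theta$ satisfies $\mathcal I(\pi)>R$.
\end{cor}

\begin{proof}
For fixed $m$ the space is finite and $\mathcal I$ is continuous. By compactness it suffices to treat the case in which the marginal equals $\theta_0$. Let $(\gamma,x,y)$ have law $\theta$, and suppose that $I(x;y)=\mathcal I(\pi)\le R$. Extend $x$ to a scenery $\sigma$ by fresh i.i.d.\ colors. Then $\sigma$ is independent of $\gamma$, and $I(\sigma;y)\le R$.

Let $\gamma'_t=\gamma_0-\gamma_t$ until the time $t_0$ at which $\gamma$ first visits $\gamma_0/2$, and let $\gamma'_t=\gamma_t$ afterwards. Then $\gamma'$ is a simple random walk from $0$, independent of $\sigma$. Since $\Pr(t_0>t)=O(m/\sqrt t)$, we have $\E\min(t_0,n)=O(n/\sqrt\lambda)$. If $m\ge r$, the second case in the definition of $\rho$ has probability at most $\lambda/(\lambda-2)^2$, by Kolmogorov's inequality. Hence
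\[
\E\,d(\Phi(\gamma',\sigma),y)\le\int\rho\,d\theta+O(\lambda^{-1/2})+r/n,
\]
with an absolute implied constant. Choose $\lambda$ so that the middle term is less than $\eta/3$. For large $m$ this contradicts Proposition \ref{prop:bounded} with $\epsilon=\eta/2$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sharp}}

Part (2) was proved in Corollary \ref{cor:hide}. For part (1), we may assume $p<1$. Let $\eta=(\delta_*-\delta)/6$, and choose the parameters in the following order.
\begin{enumerate}
\item Choose a local $f'$, of radius $r$, with $\Pr(f\ne f')<\eta$. Its observation $\xi'$ has critical rate $\delta'_*>\delta+5\eta$.
\item Take $\lambda$ from Corollary \ref{cor:emp} for $f'$ and $\eta$, and put $w=2\lambda$ and $B=1$.
\item Let $R_0=K_1\log(4\lambda^2/p)$. This is \eqref{eq:price} with $p/2$ in place of $p$, and it does not depend on $m$.
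\item Take $m$ and $\epsilon_1$ from Corollary \ref{cor:emp} with $R=R_0$, with $m$ so large that $n=\lambda m^2$ satisfies $2r/n\le\eta$.
\end{enumerate}

Let $\gamma^i=(X_{in+t}-mY_i)_{0\le t\le n}\in\mathcal P$. We claim that the empirical law of the pairs $(\gamma^i,\sigma[Y_i])$, $0\le i<M$, converges to $\theta_0$ in probability. The $\gamma^i$ form an irreducible finite Markov chain whose stationary law is uniform, so their empirical law converges to the uniform one. Given the walk, each $\sigma[Y_i]$ has law $\nu^W$, and $\sigma[Y_i]$, $\sigma[Y_{i'}]$ are independent unless $|Y_i-Y_{i'}|<w$. The expected fraction of pairs $(i,i')$ with $|Y_i-Y_{i'}|<w$ tends to $0$. Chebyshev's inequality proves the claim.

So for large $N$, with probability at least $1-p$, three things hold: $\omega\in\typ$; this empirical law is within $\epsilon_1$ of $\theta_0$; and $d(\xi^N,\xi'^N)\le\eta$. Assume that they do.

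For $z\in A^N$, let $u_k\in A^n$ be the $k$-th block of $z$, padded if necessary, and let $S(z)=S(u)$ be the set from Proposition \ref{prop:decode}. Suppose that $d(\xi^N,z)\le\delta$. Let $\theta$ be the empirical law of the triples $(\gamma^i,\sigma[Y_i],u_i)$. For large $N$,
\[
\int\rho\,d\theta\le\frac{N}{Mn}\,d(\xi'^N,z)+\frac{2r}{n}\le\delta+3\eta<\delta'_*-\eta.
\]
By Corollary \ref{cor:emp}, the empirical law $\pi$ of $(\sigma[Y_i],u_i)$ satisfies $\mathcal I(\pi)>R_0$. Proposition \ref{prop:decode}, with $k_i=i$, gives $\sigma\in S(z)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The two alternatives exclude each other. Let $K_0=8K_1$.

Suppose that $\delta_*=0$. By Corollary \ref{cor:hide}, $\xi$ is Bernoulli, and hence loosely Bernoulli. By Lemma \ref{lem:LB} and Corollary \ref{cor:edits} with $p=\frac12$, for all $n\ge2$ we have
\[
I(\xi;\sigma_{[-n,n]})\le K_1\log(48(n+2))\le K_0\log n.
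\]
So (B) holds.

Suppose that $\delta_*>0$. Apply Theorem \ref{thm:sharp}(1) with $\delta=\delta_*/2$, $p=\frac12$ and $z=\xi^N$. The event $\sigma\in S(\xi^N)$ has probability at least $\frac12$, and it would have probability at most $e^{-c\sqrt N}$ if $\xi^N$ and $\sigma$ were independent. By data processing for relative entropy,
\begin{equation}\label{eq:sqrt}
I\bigl(\xi^N;\sigma_{[-K\sqrt N,K\sqrt N]}\bigr)\ge\tfrac12c\sqrt N-\log2
\end{equation}
for all large $N$. Taking $N=\lfloor(n/K)^2\rfloor$ shows that $I(\xi;\sigma_{[-n,n]})$ grows at least linearly. The hypothesis of Corollary \ref{cor:edits} then holds for every $p$. So $\xi$ reconstructs against edits, and by Lemma \ref{lem:LB} it is not loosely Bernoulli. So (R) holds. \qed

\subsection{Proof of Corollary \ref{cor:gap}}

We may regard $\xi$ as an observation. To describe $\xi^{kn}$, first give the increments $X_{(i+1)n}-X_{in}$, then the colors in the intervals $X_{in}+[-n,n]$, and then the $k$ blocks of length $n$. The union of these intervals has expected size $o(k)$ for fixed $n$. By stationarity,
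\[
H(\xi^{kn})\le k\log(n+1)+o(k)+kH(\xi^n\mid\sigma_{[-n,n]}).
\]
Dividing by $k$ and letting $k\to\infty$ gives
\[
H(\xi^n)-nh\ge I(\xi^n;\sigma_{[-n,n]})-\log(n+1).
\]
If $\xi$ is not Bernoulli, then $\delta_*>0$, and \eqref{eq:sqrt} proves the first assertion.

If the scenery is an ergodic process of entropy zero, then the record of steps and colors generates its $T,T^{-1}$ system. This record has block entropy $n\log2+o(\sqrt n)$, since the walk visits $O(\sqrt n)$ sites in expectation. The second assertion follows. \qed

\subsection{Proof of Corollary \ref{cor:exact}}

Take $m=2$, $n=4$, $B=12$ and $W=[-w,w)\cap\Z$. The observation determines a scenery that differs from $\sigma$ by a translation and possibly a reflection. The translation has size at most $w$ with probability tending to $1$ as $w\to\infty$, and in that case $\xi$ leaves at most $4w+2$ candidates for $\sigma_W$. By Fano's inequality,
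\begin{equation}\label{eq:fano}
I(\xi;\sigma_W)=(1-o(1))\,|W|\,H(\nu)\qquad\text{as }w\to\infty.
\end{equation}
This rules out (B), so (R) holds.

Now let $\nu$ be uniform, and put $b=|W|\log|C|$. Use Sections \ref{sec:walks} and \ref{sec:tests} with $p/2$ in place of $p$, so that $K$ depends only on $p$. Fix $\epsilon'>0$. Since $R_0$ grows logarithmically in $w$, \eqref{eq:fano} lets us choose $w$ with $I(\xi;\sigma_W)>(1-\epsilon')b+R_0$. Take $\delta$ and the rule $z\mapsto u$ from Lemma \ref{lem:edits}, with $R=(1-\epsilon')b+R_0$.

For a type $\pi$, a test $\tau$ and a coloring $s$ of the windows of $\tau$, define the \emph{deficit}
\[
b|\tau|-\score_{\pi,u}(\tau,s)+\cost(\tau).
\]
It is nonnegative, because $g_\pi\le b$. Let $E=6\epsilon'K\sqrt N\log|C|$. The list of $z$ consists of all such $s$ that color at least $\sqrt N/(10K)$ sites and have deficit at most $E$ for some $\pi$ and $\tau$. By \eqref{eq:mart} and Markov's inequality, each pair $(\pi,\tau)$ contributes at most $e^{E-\cost(\tau)}$ colorings. By \eqref{eq:kraft}, the list has at most $e^E$ times the number of types elements. This is at most $e^{\epsilon\sqrt N}$ if $\epsilon'$ is small and $N$ is large.

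With probability at least $1-p$, the walk is typical and the conclusion of Lemma \ref{lem:edits} holds. Given $z$ within $\delta N$ edits of $\xi^N$, take the indices $k_i$ and the type $\pi$ from that lemma, and the partition of Lemma \ref{lem:partition}. It has at most $2Kw\sqrt N$ tests, and the deficits of $\sigma$ in them sum to at most $\epsilon'bM$. The tests with $|\tau|<M/(4Kw\sqrt N)$ contain at most half of the $M$ entries. So one of the other tests has deficit at most $2\epsilon'b|\tau|$. Its windows cover $2w|\tau|\ge M/(2K\sqrt N)\ge\sqrt N/(10K)$ sites. They cover at most $3K\sqrt N$ sites, so its deficit is at most $E$. The restriction of $\sigma$ to these windows is therefore in the list. This proves the corollary with $c=1/(10K)$. \qed

\end{document}
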